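\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\nD}{n_{\mathrm{Dir}}}
\newcommand{\pD}{p_{\mathrm{Dir}}}
\newcommand{\VD}{V_{\mathrm{Dir}}}
\newcommand{\GD}{\Gamma_{\mathrm{Dir}}}
\newcommand{\GN}{\Gamma_{\mathrm{Neu}}}
\newcommand{\HD}{H^1_{\mathrm{Dir}}(\Omega)}
\newcommand{\Ss}{\mathcal S}
\newcommand{\co}{\overline{\operatorname{conv}}\,}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Screening prevents blow-up]{Screening prevents blow-up in degenerate drift--diffusion systems for memristors}
\author{Claude}
\date{Autonomous unpublished manuscript}

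\begin{abstract}
A drift--diffusion--Poisson system for electrons, holes, and any number of ionic species is studied in a bounded Lipschitz domain of arbitrary dimension with mixed boundary conditions. Electrons and holes are fast and obey Boltzmann statistics. The ions diffuse nonlinearly and are blocked at the contacts. In three dimensions, the known bounds for porous-medium diffusion need an exponent above the energy-critical value $6/5$. We construct global solutions, bounded uniformly in time, for every exponent larger than one and for large data. It even suffices that the ionic diffusivity grows faster than the fourth power of the logarithm of the density. The result holds for stationary electrons and holes at any bias (in a relaxed sense if their steady state is not unique), and for the transient system at small relaxation time and small bias. The proof replaces the free energy by a multiscale estimate of the densities in terms of the supremum of the potential.
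\end{abstract}

\keywords{Drift--diffusion equations, degenerate diffusion, supercritical regularity, bounded solutions, fast-relaxation limit, memristors.}
\subjclass[2020]{35B45, 35B65, 35K51, 35K65, 35Q81.}

\maketitle

\section{Introduction}

The resistance of an oxide memristor is set by the distribution of mobile charged defects in a thin film. Continuum models describe the film by drift--diffusion equations for electrons, holes, and oxygen vacancies, coupled to the Poisson equation \cite{SBW09}. A basic question about these models is whether the densities stay bounded.

For linear diffusion, the answer is positive in two space dimensions \cite{GlHu97,JJZ23,JuNg26}. In three dimensions, global weak solutions exist \cite{BFPR14,JJZ23}. Regularity is known for small data \cite{AbGh26} and, with Dirichlet conditions for the densities, for two species or equal diffusivities \cite{GaGr86,CIL21}. J\"ungel and Vetter \cite{JuVe23} asked how much is gained when the diffusion fluxes have the form $\na u^\alpha$. In three dimensions, they constructed weak solutions for $6/5<\alpha\le2$ and proved their boundedness on finite time intervals for $\alpha>(11+\sqrt{37})/14\approx1.22$, assuming $W^{1,r}$ regularity of the potential with $r>3$. Later three-dimensional bounds concern Fermi--Dirac statistics ($\alpha=5/3$ at high densities) and ions whose density saturates \cite{AGL25,HJP24}. We refer to the review \cite{Jue26}.

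The value $6/5$ is the limit of the free energy method. In this paper, we go below it by using a feature of real devices: electrons are much faster than ions. We show that fast Boltzmann electrons and holes screen the ionic charge so well that every exponent $\alpha>1$ prevents blow-up, in every dimension.

\subsection{Model equations}

The electron density $n$, hole density $p$, ion densities $u_1,\ldots,u_N$, and electric potential $V$ solve, in $\Omega\subset\R^d$ and for $t>0$,
\begin{align}
 \eps\pa_tn&=\diver(\na n-n\na V),\qquad \eps\pa_tp=\diver(\na p+p\na V),\label{1.np}\\
 \pa_tu_i&=\mu_i\diver\big(\na P(u_i)+z_iu_i\na V\big),\qquad i=1,\ldots,N,\label{1.u}\\
 -\lambda^2\Delta V&=p-n+q-A(x),\qquad q:=\sum_{i=1}^Nz_iu_i.\label{1.V}
\end{align}
Here $\mu_i$ and $z_i$ are the mobilities and valences, $P$ is the ionic pressure, $\lambda$ the Debye length, and $A$ the doping profile. The relaxation parameter $\eps\ge0$ is the ratio of the ionic and electronic mobility scales. The memristor model corresponds to $N=1$ and $z_1=1$. For $\eps=0$, the electrons and holes are stationary, which is the usual simplification in applications; see \cite{JJZ23}. The boundary and initial conditions are
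\begin{equation}\label{1.bc}
\begin{aligned}
 &n=\nD,\quad p=\pD,\quad V=\VD &&\mbox{on }\GD,\\
 &\na n\cdot\nu=\na p\cdot\nu=\na V\cdot\nu=0 &&\mbox{on }\GN,\\
 &(\na P(u_i)+z_iu_i\na V)\cdot\nu=0 &&\mbox{on }\pa\Omega,\\
 &u_i(0)=u_{i,I}\ \mbox{ and, if }\eps>0,\ \ n(0)=n_I,\ p(0)=p_I &&\mbox{in }\Omega.
\end{aligned}
\end{equation}
We measure the applied bias by
$$
 \Lambda=\|\na(\log\nD-\VD)\|_{L^\infty(\Omega)}+\|\na(\log\pD+\VD)\|_{L^\infty(\Omega)}.
$$

\subsection{Mathematical difficulty}

Let $P(s)=s^\alpha$ with $1<\alpha<2$, and omit $n$, $p$, and $A$. Equations \eqref{1.u}--\eqref{1.V} are then invariant under
\begin{equation}\label{1.scal}
 u_i\mapsto Mu_i(x/r,Mt),\qquad V\mapsto M^{\alpha-1}V(x/r,Mt),\qquad r=M^{(\alpha-2)/2}.
\end{equation}
The free energy $\int(\sum_iu_i^\alpha/(\alpha-1)+\lambda^2|\na V|^2/2)\dd x$ is multiplied by $M^\alpha r^d$. This factor tends to zero as $M\to\infty$ if $\alpha<2d/(d+2)$, that is, if $\alpha<6/5$ for $d=3$. In this supercritical range, concentration costs no energy.

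The other classical tool is the monotonicity $(n^2-p^2)(n-p)\ge0$ of the two-species model. It has no analogue for general valences and mobilities. Even for one ionic species, it leaves the uncontrolled integral of $u^2\na V\cdot\nu$ over the contacts.

\subsection{Key ideas}

Let $M$ be the supremum of the ion densities and let $a(s)=P(s)/s$. According to \eqref{1.scal}, a singularity should need a potential of size $a(M)$. On the other hand, if $\eps=0$, the maximum principle for the Slotboom variables $ne^{-V}$ and $pe^V$ gives
$$
 \|V\|_{L^\infty}\le C\log M
$$
at any bias. Our main estimate turns this mismatch into a bound for $M$.

The difficulty is that only $V$ is small compared to $a(M)$. Its gradient is large in Debye layers, and we have no control of $\pa_tV$. We proceed in three steps.

First, we localize the Boltzmann entropy in the interior, as in \cite{JJZ23}, but we move every derivative away from $V$. This gives a scale-invariant bound for $\na u_i$, which deteriorates like the inverse distance to the boundary.

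Second, on each parabolic cylinder, we compare $u_i$ with a solution to the equation without drift. We use the $H^{-1}$ contraction \cite{Bre71} and write $u_i\na V=\na(u_iV)-V\na u_i$, so that the error is proportional to $\|V\|_{L^\infty}$. The growth of $\na u_i$ near the boundary is compensated, up to a logarithm, by an estimate for the Neumann problem that we obtain by Savar\'e's domain variation \cite{Sav98}. Thus, the boundary layers never have to be resolved.

Third, we descend from scale one, where mass conservation shows that $u_i\ll M$ on average, to a scale at which the drift is harmless. This iteration combines approximation by a model equation, in the spirit of \cite{CaPe98}, with an alternative of DiBenedetto's type \cite{DiB93}. There are only $O(\log M)$ scales, and the errors can be summed. The outcome is $\sup u_i<M$, which is absurd.

\subsection{Main results}

Our hypotheses are as follows.
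\begin{itemize}
\item[(H1)] Domain: $\Omega\subset\R^d$, $d\ge2$, is a bounded Lipschitz domain, $\GD\subset\pa\Omega$ is closed and nonempty, and $\GN=\pa\Omega\setminus\GD$. For some $c>0$, every surface ball $\pa\Omega\cap B_r(x)$ with $x\in\GD$ and $r\le1$ contains a surface ball of radius $cr$ that lies in $\GD$.
\item[(H2)] Data: $\lambda,\mu_i>0$, $z_i\in\R$; $\VD,\log\nD,\log\pD\in W^{1,\infty}(\Omega)$; $A,\log n_I,\log p_I,u_{i,I}\in L^\infty(\Omega)$; and $u_{i,I}\ge0$.
\item[(H3)] Pressure: $P\in C^1([0,\infty))$, $P(0)=0$, and $a(s)=P(s)/s$ satisfies $0<a\le P'\le\beta a$ on $(0,\infty)$ for some $\beta\ge1$. Moreover, either
\begin{itemize}
\item[(i)] $a(\theta s)\ge c\theta^{\beta_0}a(s)$ for $0<\theta\le1\le s$, with some $c>0$ and $0<\beta_0<1$, or
\item[(ii)] $a(s)\ge s$ for $s\ge1$.
\end{itemize}
\item[(H4)] Growth: $a(s)/(\log s)^4\to\infty$ as $s\to\infty$.
\end{itemize}

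Hypotheses (H3)--(H4) hold for $P(s)=s^\alpha$ and $P(s)=s+s^\alpha$ with any $\alpha>1$, and for $P(s)=s\log^\gamma(e+s)$ with $\gamma>4$. Hypothesis (H1) covers all contacts with a Lipschitz edge. We need no $W^{1,r}$ theory. We only use that, by \cite[Theorem 1.1]{ElRe15}, there exists $\kappa\in(0,1)$ such that the solution to $-\Delta V=\varrho$ with the conditions in \eqref{1.bc} satisfies
\begin{equation}\label{1.hold}
 \|V\|_{C^\kappa(\overline\Omega)}\le C\big(\|\VD\|_{W^{1,\infty}(\Omega)}+\|\varrho\|_{L^d(\Omega)}\big).
\end{equation}

We set $\Omega_T=\Omega\times(0,T)$ and $\HD=\{f\in H^1(\Omega):f=0\mbox{ on }\GD\}$. Integrals without a domain are taken over $\Omega$, and $C,c>0$ denote generic constants. Weak solutions have $n,p,P(u_i),V\in L^2(0,T;H^1(\Omega))$ for all $T$ under consideration.

For $q\in L^\infty(\Omega)$, let $\Ss(q)$ be the set of potentials of the solutions $(n,p,V)\in(H^1\cap L^\infty)(\Omega)^3$ to \eqref{1.np}, \eqref{1.V} with $\eps=0$ and the boundary conditions \eqref{1.bc}. It is a singleton if $\Lambda=0$, but semiconductor devices can have several steady states at large bias. As usual for differential inclusions, we therefore call $(u,V)$ a \emph{relaxed solution} for $\eps=0$ if it solves \eqref{1.u} weakly with its conditions in \eqref{1.bc} and
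$$
 V(t)\in\co\Ss(q(t))\quad\mbox{for a.e. }t,
$$
the closure being taken in $H^1(\Omega)$. If $\Ss(q(t))$ is a singleton for a.e.\ $t$, this is an ordinary weak solution.

\begin{theorem}[Stationary electrons and holes]\label{thm.stat}
Let (H1)--(H4) hold, let $\eps=0$, and let the bias be arbitrary. Then there exists a global relaxed solution such that
\begin{equation}\label{1.bound}
 0\le u_i\le C,\qquad |V|\le C\qquad\mbox{in }\Omega\times(0,\infty).
\end{equation}
If $P'(0)>0$, every bounded relaxed solution with $u_i\ge0$ on any interval $(0,T)$ satisfies \eqref{1.bound}, with $C$ independent of the solution and of $T$.
\end{theorem}

\begin{theorem}[Transient system]\label{thm.trans}
Let (H1)--(H4) hold. There exist $\eps_0,C>0$, which depend on the initial and boundary data only through upper bounds for the norms in (H2), such that for $0<\eps\le\eps_0$ and $\Lambda\le\eps_0$, problem \eqref{1.np}--\eqref{1.bc} has a global weak solution with
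$$
 0\le n,p,u_i\le C,\qquad |V|\le C\qquad\mbox{in }\Omega\times(0,\infty).
$$
If $\Lambda=0$, a subsequence of these solutions converges as $\eps\to0$, strongly in $L^2(\Omega_T)$ for every $T$, to a weak solution to the problem with $\eps=0$.
\end{theorem}

Neither theorem restricts the size of the initial data, the doping, the Debye length, the valences, or the ratios of the ionic mobilities. We know of no earlier large-data bound in the supercritical range for general valences and mobilities. The fast-relaxation limit was previously justified for linear diffusion and $d\le2$ \cite{JJZ23}.

The estimate behind both theorems does not need electrons. For the purely ionic system, it shows that densities can blow up only if the potential does so at the rate predicted by \eqref{1.scal}, up to logarithms.

\begin{theorem}[The potential controls the densities]\label{thm.crit}
Let (H1)--(H3) hold and let $P'(0)>0$. Let $(u,V)$ be a bounded weak solution on $(0,T)$ to \eqref{1.u}--\eqref{1.V}, \eqref{1.bc} without electrons and holes, with $u_i\ge0$, and let $M=\max_i\|u_i\|_{L^\infty(\Omega_T)}$. Then
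$$
 M\le M_0\qquad\mbox{or}\qquad a(M)\le C_0\big(1+\|V\|_{L^\infty(\Omega_T)}\big)(\log M)^3.
$$
The constants do not depend on $T$, and they depend on $P$ only through the constants in (H3).
\end{theorem}

\begin{remark}\rm
Three limitations should be stated. We do not reach linear ionic diffusion $P(s)=s$, which we miss by a power of the logarithm. For $\eps>0$, we do not treat large bias, since the maximum principle for the Slotboom variables is lost. Finally, our electrons and holes diffuse linearly, whereas they are degenerate in \cite{JuVe23}, so our theorems do not contain those of that paper. The exponential dependence of $n$ and $p$ on $V$ is what produces the screening.
\qed\end{remark}

The main estimate and Theorem \ref{thm.crit} are proved in Section \ref{sec.bound}. Sections \ref{sec.stat} and \ref{sec.trans} contain the proofs of Theorems \ref{thm.stat} and \ref{thm.trans}.

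\section{Boundedness of the ion densities}\label{sec.bound}

\subsection{Truncated equation}

For $k\ge\max\{1,\max_i\|u_{i,I}\|_{L^\infty}\}$, let $b(s)=\min\{s,2k-s\}_+$ and consider
\begin{equation}\label{2.u}
 \pa_tu_i=\mu_i\diver\big(\na P(u_i)+z_ib(u_i)\na V\big),\qquad u_i(0)=u_{i,I},
\end{equation}
with no-flux boundary conditions. We fix $\zeta_0\in C_c^\infty(B_2(0))$ with $0\le\zeta_0\le1$ and $\zeta_0=1$ on $B_1(0)$, and we call $\zeta=\zeta_0((\cdot-x)/h)$ the cutoff of $B_h(x)$.

\begin{proposition}\label{prop}
Let (H1)--(H3) hold, $P'(0)>0$, and $K,L\ge1$. Let $u_i\in L^2(0,T;H^1(\Omega))$ solve \eqref{2.u} with $0\le u_i\le2k$, and set $M=\max_i\|u_i\|_{L^\infty(\Omega_T)}$. Assume that $V-\VD\in L^\infty(0,T;\HD)$ has the following properties.
\begin{itemize}
\item[(V1)] $|V|\le L$ in $\Omega_T$.
\item[(V2)] $\int\na V\cdot\na f\dd x=\int\varrho f\dd x$ for all $f\in\HD$ and a.e.\ $t$, where $|\varrho|\le KM$.
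\item[(V3)] If $h\le1$, $B_{2h}(x)\subset\Omega$, $\zeta$ is the cutoff of $B_h(x)$, and $I\subset(0,T)$ is an interval, then
$$
 -\int_I\int\na(\zeta^2q)\cdot\na V\dd x\dd t\le KMh^d\big(1+a(M)|I|h^{-2}\big).
$$
\end{itemize}
Then $M\le M_0$ or $a(M)\le C_0L(\log M)^3$. The constants depend on $K$ and the data, but not on $k$, $T$, $L$, and they depend on $P$ only through the constants in (H3).
\end{proposition}

We argue by contradiction. For the rest of the proof, we assume that
\begin{equation}\label{2.small}
 M>M_0,\qquad \eta(\log M)^3\le c_0,\qquad\mbox{where }\eta:=L/a(M).
\end{equation}
The constants $M_0$ (large) and $c_0$ (small) are chosen last; no other constant depends on them. In particular, $\eta\log M\le1$, $a(M)\ge1$, and $u_{i,I}\le M/4$.

\subsection{Scaling}

We introduce
$$
 \tau=a(M)t,\quad U_i=\frac{u_i}M,\quad W=\frac V{a(M)},\quad \Phi(s)=\frac{P(Ms)}{P(M)},\quad \chi(s)=\frac{b(Ms)}M.
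$$
Then $0\le U_i\le1$, $|W|\le\eta$, and, dropping the index $i$,
\begin{equation}\label{2.U}
 \pa_\tau U=\mu\diver\big(\na\Phi(U)+z\chi(U)\na W\big).
\end{equation}
By (H3), $a(s)$ is nondecreasing and $a(s)s^{1-\beta}$ is nonincreasing. Hence $\Phi(0)=0$, $\Phi(1)=1$, and
\begin{equation}\label{2.Phi}
 s^{\beta-1}\le\Phi'(s)\le\beta\quad\mbox{for }0<s\le1.
\end{equation}
In case (i), we also have $\Phi'(s)\ge cs^{\beta_0}$. We extend $\Phi$ by $\Phi(s)=s$ outside $[0,1]$. The smallest scale of our argument is $\ell:=M^{-2/\kappa}$, with $\kappa$ from \eqref{1.hold}.

\begin{lemma}[Field bounds]\label{lem.field}
For a.e.\ $\tau$, all $f\in H^1(\Omega)$, and $0<h\le1$,
\begin{equation}\label{2.form}
 M\int f^2|\na W|^2\dd x\le h^{2\kappa}\int\big(|\na f|^2+(h\ell)^{-2}f^2\big)\dd x.
\end{equation}
In case (ii), $\int_{\Omega\cap B_r(x)}|\na W|^2\dd x\le C\eta r^{d-2}$ for all $x\in\overline\Omega$ and $r\le1$.
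\end{lemma}

\begin{proof}
Set $\psi=V-\VD$ and let $f$ be bounded. We test (V2) with $(\psi-\psi_0)f^2$, where $\psi_0$ is a constant that vanishes if $\operatorname{supp}f$ meets $\GD$. With $S=\sup_{\operatorname{supp}f}|\psi-\psi_0|$, this gives
\begin{equation}\label{2.cacc}
 \int f^2|\na V|^2\dd x\le CS^2\int|\na f|^2\dd x+C(1+MS)\int f^2\dd x.
\end{equation}
If $f$ is supported in a ball of radius $h$, then \eqref{1.hold} allows us to choose $\psi_0$ with $S\le CMh^\kappa$. A partition of unity at scale $h$ and a density argument yield, for all $f\in H^1(\Omega)$,
$$
 \int f^2|\na V|^2\dd x\le CM^2h^{2\kappa}\int\big(|\na f|^2+h^{-2}f^2\big)\dd x.
$$
Replacing $h$ by $h\ell$ proves \eqref{2.form} for large $M$. For the second claim, take a cutoff $f$ and $\psi_0=0$ in \eqref{2.cacc}, so that $S\le CL$, and use $L^2+LM\le2\eta a(M)^2$, which holds since $a(M)\ge M$.
\end{proof}

\subsection{Gradient bounds}

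Let $r_0>0$ be a small constant depending only on $\Omega$. For $\ell\le r\le r_0$, we define the weight
$$
 \xi(x)=\min\big\{r,\max\{\ell,\dist(x,\pa\Omega)\}\big\}.
$$
In the next two lemmas, $\mathcal B$ is the intersection of $\Omega$ with a ball of radius $Cr$.

\begin{lemma}[Weighted entropy estimate]\label{lem.grad}
In case (i), it holds for every $\tau$-interval $I$ with $|I|\le r^2$ that
$$
 \int_I\int_{\mathcal B}\xi|\na U|^2\dd x\dd\tau\le Cr^{d+1}\log M.
$$
\end{lemma}

\begin{proof}
Define $G$ by $G''=1/\chi$ and $G(1/2)=G'(1/2)=0$. On $[0,1]$, we have $\chi(s)=\min\{s,2k/M-s\}$ with $2k/M\ge1$. Therefore $|\chi'|\le1$, $|G|\le C$, and $|G'|\le C(1+|\log\chi|)$. Since $\Phi'(s)\ge cs^{\beta_0}$ with $\beta_0<1$,
\begin{equation}\label{2.G}
 \Phi'/\chi\ge c,\qquad \chi|G'|^2\le C\Phi'\le C.
\end{equation}
Let $\zeta$ be the cutoff of a ball of radius $h\le1$. We test \eqref{2.U} with $\zeta^2G'(U)$ and absorb the term $\Phi'G'\na U\cdot\na\zeta^2$ by means of \eqref{2.G}:
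\begin{equation}\label{2.ent}
\begin{aligned}
 \frac1\mu\frac{\dd}{\dd\tau}\int\zeta^2G(U)\dd x&+\frac12\int\zeta^2\frac{\Phi'(U)}{\chi(U)}|\na U|^2\dd x\\
 &\le Ch^{d-2}-z\int\big(\zeta^2\na U+\chi(U)G'(U)\na\zeta^2\big)\cdot\na W\dd x.
\end{aligned}
\end{equation}
To justify this, replace $\chi$ by $\chi+\delta$ in the definition of $G$ and let $\delta\to0$ in the time-integrated inequality. This is possible because $\inf\Phi'>0$ and $\na U=0$ a.e.\ on $\{\chi(U)=0\}$.

Suppose first that $\operatorname{supp}\zeta\subset\Omega$. With $H(s)=\chi(s)G'(s)-s$, the last term in \eqref{2.ent} equals
$$
 -z\int\na(\zeta^2U)\cdot\na W\dd x+z\int W\big(H'(U)\na U\cdot\na\zeta^2+H(U)\Delta\zeta^2\big)\dd x.
$$
We have $|H|\le C$, $|H'|\le|G'|$, and $|W|\le1$. By \eqref{2.G}, the second term is at most half of the dissipation in \eqref{2.ent} plus $Ch^{d-2}$. We sum over the species and integrate over $I$. The first terms add up to $1/M$ times the expression in (V3), taken over an interval of length $|I|/a(M)$. Thus,
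\begin{equation}\label{2.ball}
 \int_I\int\zeta^2|\na U|^2\dd x\dd\tau\le C(h^d+|I|h^{d-2}).
\end{equation}

If $h=\ell$ and the ball is arbitrary, \eqref{2.form} gives $\int\zeta^2|\na W|^2\dd x\le C\ell^{d-2}$. Then \eqref{2.ball} follows from \eqref{2.ent} by Young's inequality.

For dyadic $h\in[\ell,r]$, the part of $\mathcal B$ where $h/2<\xi\le h$ is covered by $C(r/h)^{d-1}$ balls of these two types with radii comparable to $h$. It contributes at most $Ch(r/h)^{d-1}r^2h^{d-2}=Cr^{d+1}$. There are at most $C\log M$ such parts.
\end{proof}

The weight $\xi$ is compensated by the following estimate, whose proof uses the shift argument of \cite{Sav98}.

\begin{lemma}[Neumann problem]\label{lem.neu}
Let $F\in L^2(\Omega)$ and $Z\in H^1(\Omega)$ satisfy $\int\na Z\cdot\na f\dd x=\int Ff\dd x$ for all $f\in H^1(\Omega)$. Then
$$
 \int_{\mathcal B}\frac{|\na Z|^2}\xi\dd x\le\frac{C\log M}r\int_{\mathcal B'}\big(|\na Z|^2+r^2F^2\big)\dd x,
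$$
where $\mathcal B'$ is defined like $\mathcal B$ with a larger constant.
\end{lemma}

\begin{proof}
Consider a ball $B_{4R}$ centered on $\pa\Omega$, with $R$ comparable to $r$, in which $\Omega=\{x_d>g(x')\}$. Let $0\le\zeta\le1$ be supported in $B_{4R}$ with $\zeta=1$ on $B_{3R}$ and $|\na\zeta|\le C/R$. For $0<h\le cR$, the map $T_h(x)=x+h\zeta(x)e_d$ is a diffeomorphism that sends $\Omega$ into itself, and $T_h(\Omega)$ misses the strip $\Sigma_h=B_{2R}\cap\{0<x_d-g(x')<h\}$. Hence $Z_h=Z\circ T_h$ satisfies
\begin{gather*}
 \int|\na Z_h|^2\dd x\le\int|\na Z|^2\dd x-\int_{\Sigma_h}|\na Z|^2\dd x+\frac{Ch}R\int_{\Omega\cap B_{4R}}|\na Z|^2\dd x,\\
 \|Z_h-Z\|_{L^2(\Omega)}\le Ch\|\na Z\|_{L^2(\Omega\cap B_{4R})}.
\end{gather*}
Since $Z$ minimizes $\int(\frac12|\na Z|^2-FZ)\dd x$ and $Z_h=Z$ outside $B_{4R}$, we infer that
$$
 \int_{\Sigma_h}|\na Z|^2\dd x\le\frac{Ch}R\int_{\Omega\cap B_{4R}}\big(|\na Z|^2+R^2F^2\big)\dd x.
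$$
We divide by $h$ and sum over the dyadic values $\ell\le h\le cR$. The region where $\xi\ge cr$ needs no argument.
\end{proof}

\subsection{Comparison with the drift-free equation}

We now fix a species, a point $x_0\in\overline\Omega$, and a time $\tau_0\in(0,a(M)T]$. We set $U=0$ for $\tau<0$.

If $x_0$ is close to $\pa\Omega$, we flatten the boundary by the volume-preserving map $x\mapsto(x',x_d-g(x'))$ and extend all functions evenly across the flat boundary. In these coordinates, a solution to $\pa_\tau v=\mu\Delta\Phi(v)$ with no-flux condition becomes a local solution to
\begin{equation}\label{2.v}
 \pa_\tau v=\diver(\mathbb A\na\Phi(v)),
\end{equation}
where $\mathbb A(x)$ is measurable, bounded, and uniformly elliptic. If $x_0$ is far from $\pa\Omega$, we keep the original coordinates. Let $Q_r=B_r\times(\tau_0-r^2,\tau_0)$, where $B_r$ is centered at the image of $x_0$, and let $\langle\cdot\rangle_r$ be the mean over $Q_r$. The integral of a nonnegative function over $B_r$ is at most twice its integral over the corresponding subset of $\Omega$. We study the deficit
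$$
 y=1-\max\{U,1/2\}\in[0,1/2].
$$

\begin{lemma}[Comparison]\label{lem.comp}
For $\ell\le r\le r_0$, there exists a function $v$ that vanishes for $\tau<0$, solves \eqref{2.v} in $Q_r\cap\{\tau>0\}$ (with $v(0)=U(0)$ if $\tau_0<r^2$), and satisfies
$$
 \langle v^2\rangle_r\le C,\qquad \langle|y-w|^2\rangle_r\le\sigma^2:=C\eta\log M,\qquad\mbox{where }w:=1-\max\{v,1/2\}.
$$
\end{lemma}

\begin{proof}
We work in the original coordinates. Let $0\le\omega\le1$ equal one on the set corresponding to $B_r$, with support in $B_{Cr}(x_0)$ and $|\na\omega|\le C/r$. Set $\tau_1=\max\{0,\tau_0-r^2\}$ and $I=(\tau_1,\tau_0)$. Let $v\in L^2(I;H^1(\Omega))$ solve the uniformly parabolic no-flux problem
$$
 \pa_\tau v=\mu\diver\big(\na\Phi(v)+z(1-\omega)\chi(U)\na W\big)\quad\mbox{in }\Omega\times I,\qquad v(\tau_1)=U(\tau_1).
$$
The difference $F=U-v$ has mean zero. Let $Z$ be its Neumann potential as in Lemma \ref{lem.neu}, and let $D=F(\Phi(U)-\Phi(v))\ge0$. Testing the equation for $F$ with $Z$ gives
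$$
 \frac1{2\mu}\frac{\dd}{\dd\tau}\int|\na Z|^2\dd x+\int D\dd x=-z\int\omega\chi(U)\na W\cdot\na Z\dd x=:X.
$$
Therefore
$$
 E:=\sup_I\int|\na Z|^2\dd x+\int_I\int D\dd x\dd\tau\le C\int_I|X|\dd\tau.
$$
By \eqref{2.Phi} and $|\Phi(s)-s|\le1$, we have the pointwise inequalities
\begin{equation}\label{2.D}
 |y-w|^2\le CD,\qquad F^2\le2D+4.
\end{equation}

In case (ii), Lemma \ref{lem.field} shows that $E\le C(\eta r^d)^{1/2}(r^2E)^{1/2}$, so $E\le C\eta r^{d+2}$.

In case (i), we use the test function $\omega\chi(U)W$ in the equation for $Z$:
$$
 X=-z\int\omega\chi(U)WF\dd x+z\int W\na(\omega\chi(U))\cdot\na Z\dd x.
$$
No derivative of $W$ is left. With $\mathcal B=\Omega\cap B_{Cr}(x_0)$, it follows that
$$
 |X|\le C\eta\int_{\mathcal B}\Big(|F|+\big(|\na U|+r^{-1}\big)|\na Z|\Big)\dd x.
$$
By \eqref{2.D}, $\int_I\int_{\mathcal B'}F^2\dd x\dd\tau\le C(E+r^{d+2})$. Lemmas \ref{lem.grad} and \ref{lem.neu} then give
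\begin{align*}
 \int_I\int_{\mathcal B}\xi\big(|\na U|+r^{-1}\big)^2\dd x\dd\tau&\le Cr^{d+1}\log M,\\
 \int_I\int_{\mathcal B}\xi^{-1}|\na Z|^2\dd x\dd\tau&\le Cr(E+r^{d+2})\log M.
\end{align*}
By the Cauchy--Schwarz inequality, $E\le C\eta\log M\,r^{(d+2)/2}(E+r^{d+2})^{1/2}$. Since $\eta\log M\le1$, we obtain $E\le C\eta r^{d+2}\log M$.

In both cases, the claim follows from \eqref{2.D}.
\end{proof}

\subsection{Iteration over the scales}

We use three classical facts about linear uniformly parabolic equations in divergence form with measurable coefficients \cite{Mos64,Tru68}:
\begin{itemize}
\item the supremum of a nonnegative subsolution on a smaller cylinder is controlled by its $L^2$ mean;
\item the mean of a nonnegative supersolution over an earlier interior cylinder is controlled by its infimum over a later one (weak Harnack inequality);
\item solutions satisfy a scale-invariant interior H\"older estimate.
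\end{itemize}
By \eqref{2.Phi}, the functions $(v-1/2)_+$, $(v-1)_+$, and $(-v)_+$ are subsolutions to such equations, with fixed ellipticity constants. This holds in all of $Q_r$, since they vanish at $\tau=0$ if $\tau_0<r^2$. In particular, $w=1/2-(v-1/2)_+$ is a supersolution. We set
$$
 m(r)=\langle y\rangle_r,\qquad e(r)=\langle|y-m(r)|^2\rangle_r^{1/2}.
$$

\begin{lemma}[Alternative]\label{lem.alt}
Let $\ell\le r\le r_0$ and let $w$ be given by Lemma \ref{lem.comp}.
\begin{itemize}
\item[(a)] For $0<\gamma\le1/4$, there exist $\theta_\gamma,c_\gamma\in(0,1/4)$ such that $m(r)\ge\gamma$ implies $w\ge c_\gamma$ in $Q_{\theta_\gamma r}$, provided that $\sigma$ is small depending on $\gamma$.
\item[(b)] There exist $\gamma_0\in(0,1/4]$ and $\theta\in(0,\theta_{\gamma_0}]$ such that $m(r)\le\gamma_0$ and $\sigma\le\gamma_0$ imply $e(\theta r)\le\frac12e(r)+C\sigma$.
\end{itemize}
\end{lemma}

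\begin{proof}
(a) Choose $\vartheta=\theta_\gamma$ so small that
$$
 Q^-=B_{(1-2\vartheta)r}\times\big(\tau_0-(1-2\vartheta)^2r^2,\ \tau_0-4\vartheta^2r^2\big)
$$
satisfies $|Q_r\setminus Q^-|\le\gamma|Q_r|$. Since $y\le1/2$, we have $\int_{Q^-}w\ge(\gamma/2-\sigma)|Q_r|$. The subsolution $(v-1)_+=(-w)_+$ is bounded by $|y-w|$, so $w\ge-C_\gamma\sigma$ in $Q_{(1-\vartheta)r}$. The weak Harnack inequality for $w+C_\gamma\sigma$ proves the claim.

(b) On $\{v<3/4\}$, we have $w>1/4$. Hence
\begin{equation}\label{2.meas}
 |Q_r\cap\{v<3/4\}|\le4(m(r)+\sigma)|Q_r|\le8\gamma_0|Q_r|.
\end{equation}
As $v=0$ for $\tau<0$, this forces $Q_{r/2}\subset\{\tau>0\}$ if $\gamma_0$ is small. The supremum estimate for $(-v)_+$ gives $v\ge-C$ in $Q_{r/2}$.

We claim that $v\ge1/2$ in $Q_{r/4}$. For $j\ge0$, set
\begin{gather*}
 s_j=\tfrac12+2^{-j-2},\qquad \rho_j=\tfrac r4(1+2^{-j}),\\
 f_j=(\Phi(s_j)-\Phi(v))_+,\qquad Y_j=r^{-d-2}|Q_{\rho_j}\cap\{v<s_j\}|.
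\end{gather*}
Let $\zeta_j$ be a parabolic cutoff between $Q_{\rho_{j+1}}$ and $Q_{\rho_j}$. We test \eqref{2.v} with $-f_j\zeta_j^2$. The time derivative produces the function $\int_v^{\infty}(\Phi(s_j)-\Phi(s))_+\dd s$, which lies between $f_j^2/(2\beta)$ and $C1_{\{v<s_j\}}$. Thus
$$
 \sup_\tau\int_{B_r}(f_j\zeta_j)^2\dd x+\int_{Q_r}|\na(f_j\zeta_j)|^2\dd x\dd\tau\le C4^jr^dY_j.
$$
By \eqref{2.Phi}, $f_j\ge c2^{-j}$ on $\{v<s_{j+1}\}$. The parabolic Sobolev inequality yields $Y_{j+1}\le C16^jY_j^{1+2/(d+2)}$. In view of \eqref{2.meas}, $Y_j\to0$ if $\gamma_0$ is small. This proves the claim.

Consequently, $w=1-v$ solves a uniformly parabolic equation in $Q_{r/4}$. The supremum and H\"older estimates for $w-m(r)$ give $\operatorname{osc}_{Q_{\theta r}}w\le C\theta^{\kappa'}(e(r)+\sigma)$ for $\theta\le1/8$ and some $\kappa'>0$. Therefore
$$
 e(\theta r)\le C\theta^{\kappa'}(e(r)+\sigma)+\theta^{-(d+2)/2}\sigma,
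$$
and it remains to fix $\theta$ small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
By \eqref{2.small}, $\sigma\log M\le C\sqrt{c_0}$ is as small as we wish. Let $r_j=\theta^jr_0$, $m_j=m(r_j)$, and $e_j=e(r_j)$, and let $J$ be the last index with $r_J\ge\ell$. Then $J\le C\log M$.

\emph{Step 1: The deficit survives down to scale $\ell$.} Mass conservation gives $\langle U\rangle_{r_0}\le C/M$, and so $m_0\ge1/4$. Let $j_*\le J$ be the last index with $m_{j_*}\ge\gamma_0$, and suppose that $j_*<J$. With $c_1=c_{\gamma_0}$, Lemma \ref{lem.alt}(a) at the radius $r_{j_*}$ implies that
\begin{equation}\label{2.first}
 m_{j_*+j}\ge c_1-\theta^{-j(d+2)/2}\sigma\qquad\mbox{for }j\ge1.
\end{equation}
Part (b) applies at all later radii, so $e_{j_*+j}\le2^{1-j}+C\sigma$ for $1\le j\le J-j_*$. Moreover, $|m_{j+1}-m_j|\le C_1e_j$ with $C_1=\theta^{-(d+2)/2}$. Fix $j_0\ge1$ with $C_12^{2-j_0}\le c_1/4$. If $J\le j_*+j_0$, then \eqref{2.first} gives $m_J\ge c_1/2$. Otherwise,
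$$
 m_J\ge m_{j_*+j_0}-C_1\sum_{j=j_*+j_0}^{J-1}e_j\ge c_1-C\sigma-\frac{c_1}4-C\sigma\log M\ge\frac{c_1}2.
$$
In all cases, $m_J\ge\gamma_1:=\min\{\gamma_0,c_1/2\}$.

\emph{Step 2: A pointwise bound.} We apply Lemma \ref{lem.alt}(a) at the radius $r_J$ with $\gamma=\gamma_1$. Set $c_2=c_{\gamma_1}$ and $\rho=\theta_{\gamma_1}r_J$, which is comparable to $\ell$. In $Q_\rho$, we have $f:=(U-1+c_2)_+=(c_2-y)_+\le|y-w|$. Thus $g:=f^2+1/M$ satisfies
$$
 \langle g^2\rangle_\rho^{1/2}\le C(\sigma+1/M).
$$
We test \eqref{2.U} with $2f\varphi$, where $\varphi\ge0$, and recall that $\Phi'(U)\ge c$ where $f>0$. This shows that, in the weak sense and up to the boundary,
$$
 \pa_\tau g\le\mu\diver\big(\Phi'(\max\{U,1/2\})\na g+2zf\chi(U)\na W\big)+C|\na W|^2.
$$
The inequality extends across $\tau=0$ because $f(0)=0$. With $\mathcal V=M|\na W|^2$, we have $f|\na W|\le g\mathcal V^{1/2}$ and $|\na W|^2\le g\mathcal V$.

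Now take $\varphi=g^{2s-1}\zeta^2$, where $s\ge1$ and $\zeta$ is a parabolic cutoff in $Q_\rho$. Apart from the usual cutoff terms, the energy inequality for $g^s\zeta$ contains only the term $Cs^2\int\mathcal V(g^s\zeta)^2$. We absorb it by \eqref{2.form} with $h^{2\kappa}=c/s^2$, at the price of $Cs^{2/\kappa}\rho^{-2}\int(g^s\zeta)^2$. These constants grow polynomially in $s$, so Moser's iteration gives $\sup_{Q_{\rho/2}}g\le C\langle g^2\rangle_\rho^{1/2}$. Hence
$$
 U\le1-c_2+C(\sigma+1/M)^{1/2}\le1-c_2/2\qquad\mbox{in }Q_{\rho/2}.
$$
The species and the point $(x_0,\tau_0)$ were arbitrary, and $c_2$ does not depend on them. This contradicts $\max_i\|U_i\|_{L^\infty}=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.crit}]
We may assume that $M\ge3$ and $a(M)\ge1$. Choose $k\ge M$ and $L=1+\|V\|_{L^\infty(\Omega_T)}$. Then (V1) and (V2) hold with $\varrho=(q-A)/\lambda^2$. Since
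$$
 \int\na(\zeta^2q)\cdot\na V\dd x=\int\zeta^2(\lambda^2\varrho^2+A\varrho)\dd x\ge-Ch^d,
$$
(V3) holds too, and Proposition \ref{prop} applies.
\end{proof}

\section{Stationary electrons and holes}\label{sec.stat}

\subsection{Screening}

We first verify (V3) in the presence of electrons and holes.

\begin{lemma}\label{lem.V3}
Let $0\le\eps\le1$ and $M,L\ge1$. Let $(n,p,V)$ solve \eqref{1.np}, \eqref{1.V} with $q\in L^2(0,T;H^1(\Omega))$. Assume that $n,p$ are bounded away from zero, $n,p\le KM$, and $|V|\le L$. Then, in the notation of (V3),
$$
 -\int_I\int\na(\zeta^2q)\cdot\na V\dd x\dd t\le C(K)Mh^d\big(\eps+L^2|I|h^{-2}\big).
$$
For $\eps=0$, the corresponding inequality holds at every time at which $q\in H^1(\Omega)$.
\end{lemma}

\begin{proof}
With $\varrho=-\Delta V$, we have $q=\lambda^2\varrho+A+n-p$, and hence
$$
 \int\na(\zeta^2q)\cdot\na V\dd x=\int\zeta^2(\lambda^2\varrho^2+A\varrho)\dd x+\int\na(\zeta^2(n-p))\cdot\na V\dd x.
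$$
The first integral on the right is at least $-Ch^d$. Let $g(n)=n(\log(n/M)-1)$, so that $|g|+n|g'|^2\le CM$. We test the electron equation with $\zeta^2g'(n)$ and integrate the term $g(n)\na\zeta^2\cdot\na V$ by parts:
\begin{align*}
 \int\na(\zeta^2n)\cdot\na V\dd x&=\eps\frac{\dd}{\dt}\int\zeta^2g(n)\dd x+\int\zeta^2\frac{|\na n|^2}n\dd x\\
 &\quad+\int\big((1+V)g'(n)\na n\cdot\na\zeta^2+Vg(n)\Delta\zeta^2\big)\dd x\\
 &\ge\eps\frac{\dd}{\dd t}\int\zeta^2g(n)\dd x-CML^2h^{d-2}.
\end{align*}
The same holds for $p$ with $-V$ in place of $V$. Integration over $I$ ends the proof.
\end{proof}

\begin{lemma}[Steady states]\label{lem.S}
For $q\in L^\infty(\Omega)$, the set $\Ss(q)$ is nonempty. Every corresponding steady state satisfies $\inf n>0$, $\inf p>0$, and
\begin{equation}\label{3.screen}
 n+p+e^{|V|}\le C\big(1+\|q\|_{L^\infty(\Omega)}\big).
\end{equation}
If $q_j\rightharpoonup q$ weakly-$*$ in $L^\infty(\Omega)$ and $V_j\in\Ss(q_j)$, a subsequence of $(V_j)$ converges in $H^1(\Omega)$ to an element of $\Ss(q)$.
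\end{lemma}

\begin{proof}
This is classical; see \cite[Chap.~3]{Mar86}. The function $ne^{-V}$ solves $\diver(e^V\na(ne^{-V}))=0$, so it lies between the positive bounds of its Dirichlet data. The same is true for $pe^V$. Thus, the right-hand side of \eqref{1.V} is negative where $e^V\ge C(1+\|q\|_{L^\infty})$ and positive where $e^{-V}\ge C(1+\|q\|_{L^\infty})$. The weak maximum principle gives \eqref{3.screen}. These bounds yield existence by Schauder's theorem.

In the last statement, $(n_j,p_j,V_j)$ is bounded in $H^1\cap L^\infty$. A subsequence converges weakly in $H^1$ and strongly in $L^2$. Testing the Poisson equation with $V_j-V$ shows that $V_j\to V$ in $H^1(\Omega)$, and we can pass to the limit in all equations.
\end{proof}

If $\Lambda=0$, then $ne^{-V}$ and $pe^V$ are constant. Equation \eqref{1.V} becomes the monotone Poisson--Boltzmann equation, and $\Ss(q)$ is a singleton.

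\subsection{Proof of Theorem \ref{thm.stat}}

For $0<\delta\le1$, the pressure $P_\delta(s)=P(s)+\delta s$ satisfies (H3) with constants independent of $\delta$. We write $a_\delta=a+\delta$.

\emph{Step 1: Truncated problem.} For a given $V\in L^\infty(0,T;H^1(\Omega))$, equation \eqref{2.u} with pressure $P_\delta$ (extended affinely outside $[0,2k]$) has a weak solution by Schauder's theorem. The test functions $(-u_i)_+$ and $(u_i-2k)_+$ give $0\le u_i\le2k$. If $\|\na V\|_{L^2(\Omega)}\le C(k)$, the test function $P_\delta(u_i)$ gives
\begin{equation}\label{3.comp}
 \int_t^{t+1}\big(\|P_\delta(u_i)\|_{H^1(\Omega)}^2+\|\pa_tu_i\|_{H^1(\Omega)'}^2\big)\dd s\le C(k),
\end{equation}
uniformly in $t$ and $\delta$. Any sequence of such solutions has a subsequence that converges in $C([0,T];H^1(\Omega)')$. By \eqref{3.comp}, $\int_0^T\int(u-u')(P(u)-P(u'))\dd x\dd t$ tends to zero for two elements $u,u'$ far out in this subsequence, if $\delta$ is fixed or tends to zero. As $P$ is strictly increasing, the convergence is strong in $L^2(\Omega_T)$.

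Let $h>0$. On the intervals $[jh,(j+1)h)$, we successively solve \eqref{2.u} with a time-independent potential chosen from $\Ss(q(jh))$. Denote the result by $(u^h,V^h)$. Along a subsequence $h\to0$, we have $u^h\to u$ as above and $V^h\rightharpoonup V$ in $L^2(0,T;H^1(\Omega))$ for all $T$, and the limit solves \eqref{2.u}. For every $t$, $q^h(h\lfloor t/h\rfloor)$ converges weakly-$*$ to $q(t)$. By Lemma \ref{lem.S}, the distance of $V^h(t)$ from $\Ss(q(t))$ tends to zero. Mazur's lemma implies that $V(t)\in\co\Ss(q(t))$ for a.e.\ $t$.

\emph{Step 2: Uniform bound.} Let $M=\max_i\|u_i\|_{L^\infty(\Omega_T)}$, and assume that $M\ge3$. By \eqref{3.screen}, every element of $\Ss(q(t))$ satisfies (V1) and (V2) with $L=K\log M$, where $K$ is independent of $k$, $\delta$, and $T$. By (H4), we have $L^2\le a_\delta(M)$ if $M$ is large. Then Lemma \ref{lem.V3} gives (V3), at each time and with a larger constant. All these conditions are closed and convex in $V$, so they hold on $\co\Ss(q(t))$. Proposition \ref{prop} shows that $M\le M_0$ or
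$$
 a(M)\le C(\log M)^4.
$$
By (H4), $M\le M_*$ for a constant $M_*$ independent of $k$, $\delta$, and $T$.

\emph{Step 3: Limit.} We fix $k\ge M_*$. Then $b(u_i)=u_i$. The limit $\delta\to0$ is performed as in Step 1 and yields a relaxed solution satisfying \eqref{1.bound}. If $P'(0)>0$, Step 2 applies directly to any bounded relaxed solution, with $\delta=0$ and $k\ge M$. \qed

\section{The transient system}\label{sec.trans}

We prove Theorem \ref{thm.trans}. Let $0<\eps\le1$. We couple \eqref{1.np} and \eqref{1.V} to \eqref{2.u} with pressure $P_\delta$. All constants in this section are independent of $\eps$, $\delta$, and time. They depend on $k$ only where indicated.

\subsection{Bounds for electrons and holes}

Let $m$ be an upper bound for $n_I$, $p_I$, $\nD$, and $\pD$.

\begin{lemma}\label{lem.np}
The truncated system has a global weak solution with $0\le u_i\le2k$, and $n,p$ are bounded away from zero on bounded time intervals. If $\|q(t)\|_{L^{8d}(\Omega)}\le R$ for $t\le T$, then $|V|\le C(R)$ in $\Omega_T$ and
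\begin{equation}\label{4.stamp}
 \|n\|_{L^\infty(\Omega_T)}\le j+C(R)\sup_{t\le T}|\{n(t)>j\}|^{1/(4d)}\qquad\mbox{for all }j\ge m.
\end{equation}
The same holds for $p$.
\end{lemma}

\begin{proof}
If $n$ and $p$ are also truncated in the drift terms of \eqref{1.np}, a nonnegative solution exists by the Leray--Schauder theorem, as in \cite[Sec.~2.2]{JJZ23}. The following estimates hold for that problem, independently of the truncation level, so this additional truncation can be removed. Powers in test functions are cut off in the usual way.

Let $s=4d-1$, $f=(n-m)_+$, $g=(p-m)_+$, and $F(n)=\int_0^nx\,\dd(x-m)_+^s$. We test \eqref{1.np} with $f^s$ and $g^s$. By \eqref{1.V}, the drift terms add up to
$$
 \frac1{\lambda^2}\int(F(n)-F(p))(p-n+q-A)\dd x\le C\int(1+f^s+g^s)(q-A)^2\dd x,
$$
because $0\le(F(n)-F(p))/(n-p)\le C(1+f^s+g^s)$. This is the two-species monotonicity argument of \cite{GaGr86}. The Poincar\'e and Young inequalities give
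$$
 \eps\frac{\dd}{\dd t}\int(f^{4d}+g^{4d})\dd x+c\int(f^{4d}+g^{4d})\dd x\le C(R).
$$
Hence $n$, $p$, and $\varrho=-\Delta V$ are bounded in $L^\infty(0,T;L^{4d}(\Omega))$, and \eqref{1.hold} bounds $V$.

Next, let $f=(n-j)_+$ and $\phi(j)=\sup_{t\le T}|\{n(t)>j\}|$. The test function $f$ and the embedding $\HD\subset L^{4d/(2d-3)}(\Omega)$ lead to
$$
 \frac\eps2\frac{\dd}{\dd t}\int f^2\dd x+\int|\na f|^2\dd x\le\int|\varrho|nf\dd x\le C(R)\|\na f\|_{L^2(\Omega)}\phi(j)^{1/2+1/(4d)}.
$$
Since $f(0)=0$, we obtain $(j'-j)^2\phi(j')\le C(R)\phi(j)^{1+1/(2d)}$ for $j'>j$. Stampacchia's lemma gives \eqref{4.stamp}.

Finally, $\varrho$ is now bounded. The test function $(m_0e^{-t\|\varrho\|_{L^\infty}/\eps}-n)_+$, where $m_0>0$ is a lower bound for the data, shows that $n$ is strictly positive. The argument for $p$ is the same.
\end{proof}

In particular, $n$, $p$, $|V|$, and $\|\na V\|_{L^2(\Omega)}$ are bounded by $C(k)$ for all times, and \eqref{3.comp} holds.

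\subsection{Relaxation to the screened state}

Set $\psi=V-\VD$, $\hat n=\nD e^\psi$, and $\hat p=\pD e^{-\psi}$. For given $q$, let $(n^*,p^*,V^*)$ be the unique solution to the Poisson--Boltzmann problem, which is \eqref{1.V} with $n=\hat n$ and $p=\hat p$. It satisfies \eqref{3.screen}, by the same proof.

\begin{lemma}\label{lem.relax}
For $t>0$,
$$
 \|n-n^*\|_{L^2(\Omega)}^2+\|p-p^*\|_{L^2(\Omega)}^2\le C(k)\big(e^{-c(k)t/\eps}+\Lambda^2+\sqrt\eps\big).
$$
\end{lemma}

\begin{proof}
Let $h(s|\bar s)=s\log(s/\bar s)-s+\bar s$ and
$$
 \mathcal F(n,p;q)=\int\Big(h(n|\nD)+h(p|\pD)+\frac{\lambda^2}2|\na\psi|^2\Big)\dd x,
$$
where $\psi$ is determined by \eqref{1.V}. For another pair $(n',p')$ with the same $q$ and with potential $\VD+\psi'$, the Poisson equation gives
\begin{align*}
 \mathcal F(n',p';q)-\mathcal F(n,p;q)&=\int\big(h(n'|\hat n)-h(n|\hat n)+h(p'|\hat p)-h(p|\hat p)\big)\dd x\\
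 &\quad+\frac{\lambda^2}2\int|\na(\psi'-\psi)|^2\dd x.
\end{align*}
We apply this identity to $(n,p)$ and $(n^*,p^*)$ in both orders. It shows that $(n^*,p^*)$ minimizes $\mathcal F(\cdot,\cdot;q)$ and that $\mathcal H=\mathcal F(n,p;q)-\mathcal F(n^*,p^*;q)$ satisfies
\begin{equation}\label{4.H}
 \int\big(h(n|n^*)+h(p|p^*)\big)\dd x\le\mathcal H\le\int\big(h(n|\hat n)+h(p|\hat p)\big)\dd x.
\end{equation}
The ratios $n/\hat n$ and $p/\hat p$ are bounded by $C(k)$ and equal one on $\GD$. The Poincar\'e inequality for their square roots therefore yields
$$
 \mathcal H\le C(k)\mathcal D,\qquad \mathcal D:=\int\Big(n\Big|\na\log\frac n{\hat n}\Big|^2+p\Big|\na\log\frac p{\hat p}\Big|^2\Big)\dd x.
$$
Testing \eqref{1.np} with $\log(n/\hat n)$ and $\log(p/\hat p)$, we find that
$$
 \frac{\dd}{\dd t}\mathcal F(n,p;q)\le-\frac{\mathcal D}{2\eps}+\frac{C(k)\Lambda^2}\eps+\langle\pa_tq,\psi\rangle.
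$$
By its minimality, $\mathcal F(n^*,p^*;q)$ is Lipschitz continuous in $q$ for the norm of $H^1(\Omega)'$, with constant $C(k)$ on the relevant bounded set. Consequently,
$$
 \frac{\dd\mathcal H}{\dd t}+\frac{c(k)}\eps\mathcal H\le C(k)\Big(\frac{\Lambda^2}\eps+\|\pa_tq\|_{H^1(\Omega)'}\Big).
$$
Gronwall's lemma and \eqref{3.comp} bound $\mathcal H$ by the right-hand side of the claim. Since all densities are bounded by $C(k)$, the first inequality in \eqref{4.H} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm.trans}}

Let $M=\max_i\|u_i\|_{L^\infty(\Omega_T)}$, and assume that $M\ge3$. We claim that there exist $K$, independent of $k$, and $\eps_0(k)>0$ such that $\eps,\Lambda\le\eps_0(k)$ implies
\begin{equation}\label{4.claim}
 |V|\le K\log M,\qquad n,p\le KM\qquad\mbox{in }\Omega_T.
\end{equation}

We first treat the initial layer. Let $M_I=\max\{1,\max_i\|u_{i,I}\|_{L^\infty}\}$. We have $P_\delta'\ge a(1)$ on $[1,\infty)$, so the test function $(u_i-M_I)_+$ gives $\|(u_i(t)-M_I)_+\|_{L^2(\Omega)}^2\le C(k)t$. As $u_i\le2k$, there exists $t_k>0$ such that $\|(u_i(t)-M_I)_+\|_{L^{8d}(\Omega)}\le1$ for $t\le t_k$. By Lemma \ref{lem.np},
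$$
 n,\ p,\ |V|\le K_0\qquad\mbox{for }t\le t_k,
$$
where $K_0\ge m$ does not depend on $k$.

For $t\ge t_k$, Lemma \ref{lem.relax} and interpolation make $\|n-n^*\|_{L^d(\Omega)}+\|p-p^*\|_{L^d(\Omega)}$ as small as we wish if $\eps_0(k)$ is small. Then $|V-V^*|\le1$ by \eqref{1.hold}, and \eqref{3.screen} for $V^*$ gives the first bound in \eqref{4.claim}.

Next, let $j=K_0+1+\sup_{\Omega_T}(n^*+p^*)$, so that $j\le CM$. The set $\{n(t)>j\}$ is a null set for $t\le t_k$, and its measure is at most $\|n-n^*\|_{L^2(\Omega)}^2$ for $t\ge t_k$. Hence \eqref{4.stamp}, with $R=C(k)$, gives $n\le j+1$ if $\eps_0(k)$ is small. The same holds for $p$, and \eqref{4.claim} is proved.

By \eqref{4.claim} and Lemma \ref{lem.V3}, Proposition \ref{prop} applies as in Step 2 of Section \ref{sec.stat}. It yields $M\le M_*$, where $M_*$ depends on $K$ but not on $k$. We now fix $k\ge M_*$ and set $\eps_0=\eps_0(k)$. The truncation is then inactive, and all bounds are uniform in $\eps$, $\delta$, and $T$.

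For fixed $\eps$, the densities $n$ and $p$ are bounded in $L^2(0,T;H^1(\Omega))$, and their time derivatives are bounded in $L^2(0,T;\HD')$. The Aubin--Lions lemma and the compactness argument following \eqref{3.comp} allow us to let $\delta\to0$. This gives the desired solution.

Finally, let $\Lambda=0$. Estimate \eqref{3.comp} and Lemma \ref{lem.relax} persist in the limit $\delta\to0$, since the map $q\mapsto(n^*,p^*,V^*)$ is continuous from bounded subsets of $L^\infty(\Omega)$, with the $L^2$ topology, to $L^2\times L^2\times H^1$. As $\eps\to0$, a subsequence of the ion densities converges strongly in $L^2(\Omega_T)$. By Lemma \ref{lem.relax}, $(n,p,V)$ converges to the Poisson--Boltzmann state of the limiting charge, and $V$ does so in $L^2(0,T;H^1(\Omega))$. We can pass to the limit in \eqref{1.u}, which completes the proof. \qed

\end{document}
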